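\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gS}{\mathfrak S}
\newcommand{\vt}{\vartheta}
\newcommand{\vk}{\varkappa}
\newcommand{\vp}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Bandwidth estimates beyond the minimal cut]
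{Bandwidth estimates for Schr\"odinger operators on periodic graphs beyond the minimal cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators on periodic discrete graphs. The known
potential-independent bounds for the measure of the spectrum and for the sum of the
band lengths are proportional to the weight of a set of edges that cuts the graph into
finite pieces. We prove an estimate in terms of cutoff functions which contains these
bounds and improves them by unbounded factors. It implies that the minimal cut can be
replaced by the minimal fractional cut. For the normalized operator, the mean band
length is therefore at most $30/\gamma$, where $\gamma$ is the length of the shortest
cycle with non-zero index. The estimate has the correct order for the lattice $\Z^d$
with large period, where it gains a factor of order $d$, and for some cubic graphs of
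large girth. We also find the exact supremum, over all potentials, of the length of the
first band and of the inverse effective mass.
\end{abstract}

\maketitle

\section{Introduction}

A periodic graph with a potential is the tight-binding model of a crystal. The spectral
bands of the corresponding Schr\"odinger operator are the energies at which waves travel
through it. We ask how long the bands can be when nothing is known about the potential.

On the lattice $\Z$ with unit weights the spectrum has measure at most 4, whatever the
potential and the period \cite{DS83,L92}. Korotyaev and Saburova extended this bound to
all periodic graphs, in \cite{KS14} for the combinatorial Laplacian and in
\cite[Theorem 2.2]{KS17} for the normalized one. Their estimate counts the edges that
leave a fundamental domain. In \cite{KS20} they minimized this number and obtained an
invariant $\cI$ of the graph. The same invariant gives the upper half of the two-sided
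estimates in \cite{KS22}. Kutsenko \cite{Ku10,Ku12} proved bounds of this type for
matrix coefficients, with trace norms in place of edge weights. We know of no better
potential-independent bound for general graphs. The recent estimate of Saburova
\cite{S26} concerns a different regime, that of a fixed potential multiplied by a large
constant.

The potential-independent bounds above all come from deleting edges until the graph
falls into finite pieces and treating the deleted edges as a perturbation. We show that
this can be very wasteful. Our goals are:

1) \emph{to bound the sum of the band lengths, and hence the measure of the spectrum, by
a quantity that never exceeds the bounds of \cite{KS17,KS20} and may be smaller by an
arbitrarily large factor;}

2) \emph{to show that the new bound has the correct order for several classes of
operators;}

3) \emph{to find the best potential-independent upper bounds for the length of the
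first band and for the inverse effective mass.}

\subsection{Schr\"odinger operators on periodic graphs}
Let $\G$ be a connected graph, with loops and multiple edges allowed, on which $\Z^d$,
$d\ge1$, acts freely with a finite quotient $\G_*=(V_*,\cE_*)$. Put $\nu=\#V_*$. Every
edge of $\cE_*$ has two orientations, $e=(v,u)$ and $\underline e=(u,v)$. The set of
oriented edges is denoted by $\cA_*$, and $\vk_v$ is the number of those that start at
$v$. Given periodic weights $a_e=a_{\underline e}>0$ and a real periodic potential $Q$,
we consider the operator
\begin{equation}\label{H}
(Hf)(v)=Q(v)f(v)-\sum_{e=(v,u)}a_ef(u)
\end{equation}
on square summable functions on the vertices of $\G$. The \emph{normalized weights}
$a_e=(\vk_v\vk_u)^{-1/2}$ give the operators $\Delta+Q$ of \cite{KS17}. The weights
$a_e=1$ give those of \cite{KS14,KS20}. In both cases we absorb the diagonal part of the
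Laplacian into $Q$.

\subsection{Edge and cycle indices}
Choose one vertex in each orbit of $\Z^d$, and let $[v]\in\Z^d$ be the shift that takes
the chosen vertex to $v$. Following \cite{KS14}, the \emph{index} of an edge $e=(v,u)$ is
$\tau(e)=[u]-[v]$. It is periodic, so it is defined on $\cA_*$. The index of a path is
the sum of the indices of its edges.

A \emph{cycle} is a closed path in $\G_*$. We call it \emph{essential} if its index is
not zero. Simple cycles include loops and pairs of parallel edges. Every cycle splits
into simple cycles and steps back and forth along an edge, so every essential cycle
contains an essential simple cycle. A subgraph of $\G_*$ is \emph{balanced} if it has no
essential cycle. Equivalently, there is a $\Z^d$-valued function $p$ on its vertices with
\begin{equation}\label{bal}
\tau(e)=p(x)-p(u)\quad\text{for all its edges } e=(x,u).
\end{equation}
For $B\subset\cE_*$, let $\G_B$ be the graph $\G_*$ with the edges of $B$ deleted, and
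let $\cA_B$ be its set of oriented edges. The weight of the \emph{minimal cut} is
\begin{equation}
\cI=\min\Big\{\sum_{e\in B}a_e:\ \G_B\text{ is balanced}\Big\}.
\end{equation}
For $a_e=1$ this is the invariant introduced in \cite{KS20}.

\subsection{Fiber operators and the total bandwidth}
The operator $H$ is unitarily equivalent to the direct integral over
$\T^d=\R^d/(2\pi\Z)^d$ of the matrices
\begin{equation}\label{fib}
H(\vt)=Q-A(\vt),\qquad
(A(\vt)f)(v)=\sum_{e=(v,u)\in\cA_*}e^{i\lan\tau(e),\vt\ran}a_ef(u),
\end{equation}
see \cite{KS14,KS17}. Let $\lambda_1(\vt)\le\dots\le\lambda_\nu(\vt)$ be their
eigenvalues. The spectrum $\sigma(H)$ is the union of the bands
$\sigma_n(H)=[\lambda_n^-,\lambda_n^+]=\lambda_n(\T^d)$. Its Lebesgue measure
$|\sigma(H)|$ does not exceed the \emph{total bandwidth}
\[
\gS(H)=\sum_n|\sigma_n(H)|.
\]
The estimate to be improved is
\begin{equation}\label{old}
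|\sigma(H)|\le\gS(H)\le4\cI .
\end{equation}
For $a_e=1$ it is \cite[Theorem 2.4]{KS20}. For normalized weights it contains the bound
$\gS(H)\le2\mathfrak z$ of \cite[Theorem 2.2]{KS17}, since
\[
4\cI\le 2\sum_{e\in\cA_*,\ \tau(e)\ne0}a_e\le
2\sum_{e=(v,u)\in\cA_*,\ \tau(e)\ne0}\frac1{\vk_v}=2\mathfrak z .
\]

\section{Main results}

\subsection{Estimate of the total bandwidth}
Fix $B\subset\cE_*$. A \emph{cutoff at a vertex} $v$ is a function $\chi:V_*\to[0,1]$
such that $\chi(v)=1$ and the subgraph of $\G_B$ induced on $\{\chi>0\}$ is balanced.

\begin{theorem}\label{T1}
Let $B\subset\cE_*$ and $y:V_*\to[0,\infty)$. Suppose that at every vertex there is a
cutoff $\chi$ such that
\begin{equation}\label{adm}
\sum_{e=(x,u)\in\cA_B}a_e|\chi(x)-\chi(u)|\,f(x)f(u)\le\sum_{x\in V_*}y(x)f(x)^2
\end{equation}
for all $f:V_*\to[0,\infty)$. Then for every periodic potential
\begin{equation}\label{main}
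|\sigma(H)|\le\gS(H)\le4\sum_{e\in B}a_e+14\sum_{x\in V_*}y(x).
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.} 1) If $\G_B$ is balanced, we may take $\chi=1$ and $y=0$.
Thus \eqref{main} contains \eqref{old}, and the constant 4 is attained on the graphs of
\cite[Theorem 2.3]{KS17}. The source of the gain is that different vertices may use
different cutoffs, while $y$ only has to dominate each of them separately.

2) Condition \eqref{adm} holds if
\begin{equation}\label{row}
\sum_{e=(x,u)\in\cA_B}a_e|\chi(x)-\chi(u)|\le y(x)\quad\text{for each }x\in V_*.
\end{equation}

3) The total length of the gaps equals $\lambda_\nu^+-\lambda_1^--|\sigma(H)|$. Hence
\eqref{main} also improves the lower bound for this length in \cite[Theorem 2.2]{KS17}.

4) The proof combines three classical tools: commutators with slowly varying functions,
as in \cite{CT73}; Pleijel's approximation of a counting function by resolvents
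\cite{P63}; and the spectral averaging of Birman and Solomyak \cite{BS75}. They are
applied to the pencil $H(\vt)-\lambda-zy$ in the variable $z$, and the result is then
integrated over $\lambda$.

\subsection{Fractional cuts}
A \emph{fractional cut} is a function $\rho:\cE_*\to[0,\infty)$ whose sum along every
essential cycle is at least 1. Put
\[
\cF=\min\Big\{\sum_{e\in\cE_*}a_e\rho_e:\ \rho\text{ is a fractional cut}\Big\}.
\]
Restricting $\rho$ to the values 0 and 1 gives $\cI$, so $\cF\le\cI$.

To show that $\cF$ is the right quantity we also consider \emph{matrix-valued}
operators. Here each $v\in V_*$ carries a finite-dimensional Hilbert space $\cH_v$ and a
self-adjoint operator $Q(v)$ on it. In \eqref{H} and \eqref{fib} the weight of $e=(v,u)$
is replaced by an operator $A_e:\cH_u\to\cH_v$, with $A_{\underline e}=A_e^*$. The bands
and $\gS(H)$ are defined as before. We write $\|\cdot\|_1$ for the trace norm.

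\begin{theorem}\label{T2}
i) For every fractional cut $\rho$ and every periodic potential,
\begin{equation}\label{frac}
\gS(H)\le\sum_{e\in\cE_*}a_e\min\{4,\,60\rho_e\}.
\end{equation}
In particular, $\gS(H)\le\min\{4\cI,60\cF\}$. For normalized weights
\begin{equation}\label{sys}
\gS(H)\le\frac{30\,\nu}{\gamma},
\end{equation}
where $\gamma$ is the number of edges in a shortest essential cycle.

ii) The estimate \eqref{frac} remains valid for matrix-valued operators with
$\|A_e\|_1\le a_e$. For every weighted periodic graph, the suprema over these operators
satisfy
\begin{equation}\label{two}
4\cF\le\sup|\sigma(H)|\le\sup\gS(H)\le60\cF .
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.} 1) The constant in \eqref{sys} is independent of the
potential, the dimension and the vertex degrees. Part ii) includes magnetic operators.
The number $\cF$ is the value of a linear program. Such relaxations of cut problems are
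standard in combinatorial optimization, see \cite{GVY96}.

2) The constants 14 and 60 are not claimed to be optimal. However, 60 cannot be replaced
by 4. Take the maximal abelian cover of the complete graph $K_4$, with $a_e=1$ and $Q=0$.
The function $\rho=1/3$ gives $\cF\le2$. Up to unitary equivalence, the fibers are all
Hermitian $4\times4$ matrices with zero diagonal and unimodular off-diagonal entries.
Among their spectra are $\pm(3,-1,-1,-1)$ and $(\sqrt3,\sqrt3,-\sqrt3,-\sqrt3)$. Hence
$\gS(H)\ge6+2\sqrt3>4\cF$.

\subsection{The lattice and graphs of large girth}
We return to scalar potentials. The \emph{girth} of $\G_*$ is the length of its shortest
simple cycle.

\begin{theorem}\label{T3}
Let the weights be normalized, and let the suprema be taken over all periodic potentials.

i) Let $\G$ be the lattice $\Z^d$ with the group of periods $(L\Z)^d$, where $L\ge2$,
and put $R=[L/2]$. Then $4\cI=2L^{d-1}$, whereas
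\begin{equation}\label{lat}
\frac{2L^{d-1}}d\le\sup|\sigma(H)|\le\sup\gS(H)\le
21\big(2d^{1/R}-1\big)\frac{L^d}{dR}.
\end{equation}
If $R\ge\log_2d$, the right side is at most $189L^{d-1}/d$.

ii) If $\G_*$ is $\vk$-regular and has girth $g\ge3$, then
\begin{equation}\label{gir}
\gS(H)\le\frac{28\,\nu}{\sqrt{\vk}\;[(g-1)/2]}.
\end{equation}

iii) There are absolute constants $c_1,c_2>0$ such that for each $d\ge1$ there exist
$3$-regular $\Z^d$-periodic graphs with arbitrarily large $\nu$ for which
$4\cI>2\nu/3$, whereas
\begin{equation}\label{cub}
\frac{c_1\nu}{\log\nu}\le\sup|\sigma(H)|\le\sup\gS(H)\le\frac{c_2\nu}{\log\nu}.
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.} 1) For $R\ge\log_2d$, part i) determines the largest possible
measure of the spectrum up to an absolute constant. The bound \eqref{old} is too large by
a factor of order $d$. The same holds for the bound obtained by summing Kr\"uger's
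estimate for individual bands \cite[Theorem 3.11]{Kr11}.

2) If all simple cycles in ii) are essential, as for a maximal abelian cover, then
$4\cI>2\nu(1-2/\vk)$. For $\vk\ge3$ we then gain a factor of order $g\sqrt\vk$.

3) The closest earlier results to ii) are those of Sodin \cite{So07} and Geisinger
\cite{G15}. They compare the eigenvalue distribution on a regular graph of large girth
with that on the tree, using the Chebyshev--Markov--Stieltjes inequalities. Such
polynomial approximation takes place on an interval containing the spectrum, whereas
\eqref{gir} is uniform over arbitrarily large potentials.

4) We do not know whether Theorem \ref{T1} gives the correct order of $\sup\gS(H)$ over
scalar potentials on every graph.

\subsection{The first band and the effective mass}
The eigenvalue $\lambda_1(0)=\lambda_1^-$ is simple, and
\[
\lambda_1(\vt)=\lambda_1(0)+\tfrac12\lan M\vt,\vt\ran+O(|\vt|^3),
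\]
where $M^{-1}$ is the effective mass tensor. Let $\cC$ be the set of complex positive
semidefinite matrices $(C_{uv})_{u,v\in V_*}$ with unit diagonal. For $C\in\cC$,
$\omega\in\R^d$ and $\phi:V_*\to\R$, define symmetric matrices with non-negative entries
by
\begin{align*}
W(\vt,C)_{vu}&=\sum_{e=(v,u)\in\cA_*}a_e
\big(1-\Re(e^{i\lan\tau(e),\vt\ran}C_{uv})\big),\\
U(\omega,\phi)_{vu}&=\sum_{e=(v,u)\in\cA_*}a_e
\big(\lan\tau(e),\omega\ran+\phi(u)-\phi(v)\big)^2 .
\end{align*}

\begin{theorem}\label{T4}
For every weighted periodic graph and every $\omega\in\R^d$, the suprema over all
periodic scalar potentials are
\begin{align}
\sup_Q|\sigma_1(H)|&=\max_{\vt\in\T^d}\ \min_{C\in\cC}\|W(\vt,C)\|,\label{fb}\\
\sup_Q\lan M\omega,\omega\ran&=\inf_\phi\|U(\omega,\phi)\|.\label{em}
\end{align}
\end{theorem}

\noindent\textbf{Remarks.} 1) Theorem 2.1 of \cite{KS17}, which extends a result of
Kirsch and Simon \cite{KiS87}, bounds $|\sigma_1(H)|$ and $M$ by their values for the
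Laplacian multiplied by a factor $c_0^2$. This factor depends on the ground state and is
unbounded as a function of $Q$ if $\nu\ge2$. Theorem \ref{T4} gives the best upper bounds
that do not depend on $Q$. For weak potentials the bounds of \cite{KS17} can be smaller.

2) The proof of \eqref{fb} uses the convex duality between potentials and densities
known from density functional theory \cite{Li83}. The proof of \eqref{em} starts from the
variational formula for $M$, which is known; compare \cite{KoS00}.

\medskip

Section \ref{S3} contains the estimates for counting functions on which Theorems
\ref{T1} and \ref{T2} rest. These theorems and Theorem \ref{T4} are proved in Section
\ref{S4}, and Theorem \ref{T3} in Section \ref{S5}. The standard facts about matrices
that we use are listed in Section \ref{S6}.

\section{Counting functions of fiber operators}\label{S3}

In this section the operators are matrix-valued and act in
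$\cH=\bigoplus_{v\in V_*}\cH_v$. We fix $B\subset\cE_*$ and write $H_B(\vt)$ for the
operator \eqref{fib} with the sum restricted to $\cA_B$. Let $Y=\bigoplus_vY(v)$ be
positive definite. We assume that at every vertex there is a cutoff $\chi$ such that
\begin{equation}\label{hyp}
\sum_{e=(x,u)\in\cA_B}|\chi(x)-\chi(u)|\,|\lan A_ef(u),g(x)\ran|
\le\|Y^{1/2}f\|\,\|Y^{1/2}g\|
\end{equation}
for all $f,g\in\cH$. This condition does not involve $Q$. For $\lambda\in\R$ and $s>0$
put
\[
K_\vt=K_\vt(\lambda)=Y^{-1/2}\big(H_B(\vt)-\lambda\big)Y^{-1/2},\qquad
G_\vt(s)=(K_\vt-is)^{-1}.
\]

\subsection{Spectral averaging}

\begin{lemma}\label{L1}
For every Borel function $F\ge0$,
\[
\int_\R\Tr F\big(K_0(\lambda)\big)\,d\lambda=\Tr Y\int_\R F(x)\,dx .
\]
\end{lemma}

\begin{proof}
Both sides are integrals of $F$ against Borel measures, so it suffices to consider the
indicator of an interval $(\alpha,\beta]$. By the law of inertia, the number of
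eigenvalues of $K_0(\lambda)$ in $(-\infty,\beta]$ equals the number of eigenvalues of
$H_B(0)-\beta Y$ in $(-\infty,\lambda]$. The left side is therefore
\[
\Tr\big(H_B(0)-\alpha Y\big)-\Tr\big(H_B(0)-\beta Y\big)=(\beta-\alpha)\Tr Y.\qedhere
\]
\end{proof}

\subsection{Dependence of the resolvent on the quasimomentum}

\begin{lemma}\label{L2}
For all $\lambda\in\R$, $\vt\in\T^d$ and $s\ge2$,
\begin{equation}\label{res}
|\Tr G_\vt(s)-\Tr G_0(s)|\le\frac{2.6}{s^2}\,\Im\Tr G_0(s).
\end{equation}
\end{lemma}

\begin{proof}
The operator $K_\vt$ has the same form as $H_B(\vt)$, with the coefficients
$\widehat A_e=Y(x)^{-1/2}A_eY(u)^{-1/2}$, $e=(x,u)$. Fix a vertex $v$ and let $\chi$ be
its cutoff. Condition \eqref{hyp} becomes
\begin{equation}\label{hyp2}
\sum_{e=(x,u)\in\cA_B}|\chi(x)-\chi(u)|\,|\lan\widehat A_ef(u),g(x)\ran|
\le\|f\|\,\|g\|.
\end{equation}
Put $\xi=1-\chi$ and $\eta=1-\xi^2$. By \eqref{hyp2},
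\begin{equation}\label{com}
\|[K_\vt,\xi]\|\le1\quad\text{for all }\vt .
\end{equation}

Choose $p$ on $\{\chi>0\}$ as in \eqref{bal}, with $p(v)=0$, and extend it by zero. Let
$T$ be multiplication by $\eta(x)e^{i\lan p(x),\vt\ran}$. Then
\begin{multline*}
\big((K_\vt T-TK_0)f\big)(x)\\
=-\sum_{e=(x,u)\in\cA_B}
\Big(e^{i\lan\tau(e)+p(u),\vt\ran}\eta(u)-e^{i\lan p(x),\vt\ran}\eta(x)\Big)
\widehat A_ef(u).
\end{multline*}
If $\chi(x)$ and $\chi(u)$ are both positive, the two exponentials coincide. Otherwise
one of $\eta(x)$, $\eta(u)$ is zero. In both cases the bracket has modulus
\[
|\eta(x)-\eta(u)|=|\chi(x)-\chi(u)|\,\big(\xi(x)+\xi(u)\big).
\]
Hence \eqref{hyp2} gives
\begin{equation}\label{int}
|\lan(K_\vt T-TK_0)f,g\ran|\le\|\xi f\|\,\|g\|+\|f\|\,\|\xi g\|.
\end{equation}

Let $\delta\in\cH_v$ be a unit vector, and put
\[
m_\vt=\lan G_\vt(s)\delta,\delta\ran,\qquad f=G_0(s)\delta,\qquad g=G_\vt(s)^*\delta .
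\]
Then $\|f\|^2=s^{-1}\Im m_0$ and $\|g\|^2=s^{-1}\Im m_\vt$. Since $\xi\delta=0$, we have
$(K_0-is)\xi f=[K_0,\xi]f$. By \eqref{com} it follows that $\|\xi f\|\le\|f\|/s$. In the
same way $\|\xi g\|\le\|g\|/s$.

Next, $T\delta=T^*\delta=\delta$ and $TG_0-G_\vt T=G_\vt(K_\vt T-TK_0)G_0$. Together with
\eqref{int} this yields
\begin{equation}\label{hypd}
|m_0-m_\vt|=|\lan(K_\vt T-TK_0)f,g\ran|\le\frac2{s^2}\sqrt{\Im m_0\,\Im m_\vt}.
\end{equation}
Put $t=(\Im m_\vt/\Im m_0)^{1/2}$. As $s\ge2$, \eqref{hypd} implies $t^2-1\le t/2$, so
$t<1.3$. Using \eqref{hypd} once more, we obtain $|m_0-m_\vt|\le2.6\,s^{-2}\Im m_0$. It
remains to sum over orthonormal bases of all the spaces $\cH_v$.
\end{proof}

\subsection{Estimates for the band edges}
Let $h$ be the indicator of $(-\infty,0]$. For real $x$ define
\begin{equation}\label{phi}
\vp_\pm(x)=\frac12-\frac1\pi\int_2^\infty\Re\frac1{x-is}\,ds
-\frac2\pi\Re\frac1{x-2i}\pm\Im\frac1{x-2i}.
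\end{equation}
The next lemma is a form of Pleijel's inequality \cite{P63}.

\begin{lemma}\label{L3}
We have $\vp_-\le h\le\vp_+$ and $\int_\R|\vp_\pm-h|\,dx=\pi$.
\end{lemma}

\begin{proof}
Write $\vp_\pm=\vp\pm2/(x^2+4)$, where
\[
\vp(x)=\frac12-\frac1\pi\arctan\frac x2-\frac1\pi\,\frac{2x}{x^2+4}.
\]
The function $\vp-h$ is odd away from zero, and $\int_\R2(x^2+4)^{-1}dx=\pi$. So it is
enough to show that $|\vp-h|\le2/(x^2+4)$. At $x=0$ equality holds. For
$x=2\cot\beta>0$ the required inequality follows from
\[
0\le\beta-\sin\beta\cos\beta\le\frac\pi2\sin^2\beta,\qquad0\le\beta\le\frac\pi2 .
\]
The first of these inequalities is clear. For the second, the right side minus the left
side vanishes at both endpoints. Its derivative $\sin\beta\,(\pi\cos\beta-2\sin\beta)$ is
first positive and then negative.
\end{proof}

\begin{proposition}\label{P1}
Under condition \eqref{hyp}, the band functions of $H_B$ satisfy
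\[
\sum_n\big(\lambda_n(0)-\lambda_n^-\big)\le7\Tr Y,\qquad
\sum_n\big(\lambda_n^+-\lambda_n(0)\big)\le7\Tr Y.
\]
\end{proposition}

\begin{proof}
Let $N(\lambda,\vt)$ be the number of eigenvalues of $H_B(\vt)$ in $(-\infty,\lambda]$.
By the law of inertia, $N(\lambda,\vt)=\Tr h(K_\vt(\lambda))$. Put
$J(\lambda,s)=\Im\Tr G_0(s)$. By \eqref{phi} and Lemma \ref{L2},
\[
|\Tr\vp_\pm(K_\vt)-\Tr\vp_\pm(K_0)|\le\varepsilon(\lambda),
\]
where
\[
\varepsilon(\lambda)=\frac{2.6}{\pi}\bigg(\int_2^\infty\frac{J(\lambda,s)}{s^2}\,ds
+\frac{\sqrt{\pi^2+4}}4\,J(\lambda,2)\bigg).
\]
Lemma \ref{L3} now gives two bounds that do not depend on $\vt$:
\begin{equation}\label{env}
\Tr\vp_-(K_0)-\varepsilon(\lambda)\le N(\lambda,\vt)\le
\Tr\vp_+(K_0)+\varepsilon(\lambda).
\end{equation}
By Lemma \ref{L1}, $\int_\R J(\lambda,s)\,d\lambda=\pi\Tr Y$ for every $s>0$. Therefore
\[
\int_\R\varepsilon(\lambda)\,d\lambda=
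2.6\Big(\frac12+\frac{\sqrt{\pi^2+4}}4\Big)\Tr Y\le3.8\Tr Y.
\]
Since $\max_\vt N(\lambda,\vt)=\#\{n:\lambda_n^-\le\lambda\}$, we obtain from \eqref{env}
and Lemmas \ref{L1} and \ref{L3} that
\begin{align*}
\sum_n\big(\lambda_n(0)-\lambda_n^-\big)
&=\int_\R\Big(\max_\vt N(\lambda,\vt)-N(\lambda,0)\Big)d\lambda\\
&\le\int_\R\Big(\Tr(\vp_+-h)(K_0(\lambda))+\varepsilon(\lambda)\Big)d\lambda\\
&\le(\pi+3.8)\Tr Y\le7\Tr Y.
\end{align*}
The second estimate follows in the same way from the left inequality in \eqref{env} and
the identity $\min_\vt N(\lambda,\vt)=\#\{n:\lambda_n^+\le\lambda\}$.
\end{proof}

\section{Proof of the main results}\label{S4}

\subsection{Estimate of the total bandwidth}
For $w:\cE_*\to[0,\infty)$ define a block diagonal operator $D_w$ on $\cH$ by
\[
D_w(x)=\sum_{e=(x,u)\in\cA_*}w_e(A_eA_e^*)^{1/2}.
\]
Then $\Tr D_w=2\sum_{e\in\cE_*}w_e\|A_e\|_1$. Matrix property iii), the identity
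$A_e^*A_e=A_{\underline e}A_{\underline e}^*$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
\sum_{e=(x,u)\in\cA_*}w_e|\lan A_ef(u),g(x)\ran|\le\|D_w^{1/2}f\|\,\|D_w^{1/2}g\|.
\end{equation}

\begin{proposition}\label{P2}
Let $H$ be matrix-valued, and let a block diagonal operator $Y\ge0$ satisfy \eqref{hyp}
for some cutoff at every vertex. Then
\[
\gS(H)\le4\sum_{e\in B}\|A_e\|_1+14\Tr Y.
\]
\end{proposition}

\begin{proof}
Replacing $Y$ by $Y+\epsilon$ and letting $\epsilon\to0$, we may assume that $Y$ is
positive definite. Let $D=D_w$, where $w$ is the indicator of $B$. By \eqref{CS},
\[
H_B(\vt)-D\le H(\vt)\le H_B(\vt)+D .
\]
Proposition \ref{P1} applies to $H_B\pm D$, since adding $\pm D$ only changes the
potential. By monotonicity of eigenvalues, the band edges of $H$ satisfy
\begin{align*}
\sum_n\lambda_n^+&\le\Tr H_B(0)+\Tr D+7\Tr Y,\\
\sum_n\lambda_n^-&\ge\Tr H_B(0)-\Tr D-7\Tr Y.
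\end{align*}
Subtracting and using $\Tr D=2\sum_{e\in B}\|A_e\|_1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $y>0$. Let $Y$ be multiplication by $y$. For a given cutoff, let $X$
be the symmetric matrix with the entries
$X_{xu}=\sum_{e=(x,u)\in\cA_B}a_e|\chi(x)-\chi(u)|$. They are non-negative, so
\eqref{adm} and matrix property ii) give $\|Y^{-1/2}XY^{-1/2}\|\le1$. Applying this to
the vectors $Y^{1/2}|f|$ and $Y^{1/2}|g|$, we obtain \eqref{hyp}. Now \eqref{main}
follows from Proposition \ref{P2}.
\end{proof}

\subsection{Fractional cuts}

\begin{proof}[Proof of Theorem \ref{T2}]
We prove \eqref{frac} directly for matrix-valued operators. Put
\[
B=\{e\in\cE_*:\rho_e\ge1/15\},\qquad r=7/15 .
\]
Let $\dist_\rho$ be the path distance in $\G_B$ with the edge lengths $\rho_e$. It is
infinite between different components. For $v\in V_*$ define
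\[
\chi(x)=\big(1-\dist_\rho(v,x)/r\big)_+ .
\]
For every $x$ with $\chi(x)>0$, fix a path $P_x$ from $v$ to $x$ of $\rho$-length less
than $r$. Suppose that an edge $e=(x,u)\in\cA_B$ joins two such vertices. The cycle formed
by $P_x$, $e$ and the reverse of $P_u$ has $\rho$-length less than $2r+1/15=1$, so its
index is zero. Thus \eqref{bal} holds with $p(x)=-\tau(P_x)$, and $\chi$ is a cutoff at
$v$.

On $\cA_B$ we have $|\chi(x)-\chi(u)|\le\rho_e/r$. Put $w_e=\rho_e/r$ for $e\notin B$ and
$w_e=0$ for $e\in B$. By \eqref{CS}, condition \eqref{hyp} holds with $Y=D_w$ for every
$v$. Since $28/r=60$, Proposition \ref{P2} gives
\[
\gS(H)\le4\sum_{e\in B}a_e+60\sum_{e\notin B}a_e\rho_e ,
\]
which is \eqref{frac}. For normalized weights,
\[
\sum_{e\in\cE_*}a_e\le\frac12\sum_{e=(v,u)\in\cA_*}\frac1{\vk_v}=\frac\nu2 ,
\]
so the choice $\rho_e=1/\gamma$ gives \eqref{sys}.

It remains to prove the first inequality in \eqref{two}. Let $\cZ$ be the finite set of
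essential simple cycles, regarded as sets of unoriented edges. In the definition of $\cF$
it is enough to impose the constraints for $c\in\cZ$. By linear programming duality there
are numbers $f_c\ge0$ such that
\[
\sum_{c\in\cZ}f_c=\cF,\qquad\sum_{c\ni e}f_c\le a_e\quad\text{for all }e\in\cE_* .
\]
Take $\cH_v=\ell^2(\cZ)$ and
\[
A_e=\diag(f_c\mathbf 1_{e\in c})_{c\in\cZ},\qquad Q(v)=\diag(\mu_c)_{c\in\cZ}.
\]
Then $\|A_e\|_1\le a_e$, and $H$ is a direct sum over $c\in\cZ$. By matrix property v),
the spectrum of the summand $c$ is $[\mu_c-2f_c,\mu_c+2f_c]$. If the numbers $\mu_c$ are
far enough apart, these intervals are disjoint and $|\sigma(H)|=4\cF$.
\end{proof}

\subsection{The first band and the effective mass}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\Sigma$ be the simplex of probability vectors $p=(p_v)_{v\in V_*}$, and write
$\sqrt p=(\sqrt{p_v})_{v\in V_*}$. Fix $\vt$. We have
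$\lambda_1(\vt)=\min\Tr H(\vt)P$, where the minimum is over matrices $P\ge0$ of trace
one. These are exactly the matrices $P_{uv}=\sqrt{p_up_v}\,C_{uv}$ with $p\in\Sigma$ and
$C\in\cC$. For such $P$,
\[
\Tr H(\vt)P=\lan H(0)\sqrt p,\sqrt p\ran+\lan W(\vt,C)\sqrt p,\sqrt p\ran .
\]
Put $w(p)=\min_{C\in\cC}\lan W(\vt,C)\sqrt p,\sqrt p\ran$. This is a non-negative
continuous function on $\Sigma$, and
\begin{equation}\label{var}
\lambda_1(\vt)=\min_{p\in\Sigma}\Big(\lan H(0)\sqrt p,\sqrt p\ran+w(p)\Big).
\end{equation}
In particular, $\lambda_1(\vt)\ge\lambda_1(0)$. Let $\psi$ be the positive unit
eigenvector of $H(0)$ given by matrix property ii). The choice $p=\psi^2$ in \eqref{var}
shows that $\lambda_1(\vt)-\lambda_1(0)\le\max_\Sigma w$.

Conversely, the expression minimized in \eqref{var} equals $\sum_vp_vQ(v)+E(p)$, where
\[
E(p)=\min\{-\Tr A(\vt)P:\ P\ge0,\ P_{vv}=p_v\text{ for all }v\}.
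\]
The function $E$ is convex. It therefore has a supporting affine function at any given
point $p$ of the relative interior of $\Sigma$. In other words, there is a potential $Q$
for which the minimum in \eqref{var} is attained at this $p$. For that potential
$\lambda_1(\vt)\ge\lambda_1(0)+w(p)$. By continuity of $w$,
\[
\sup_Q\big(\lambda_1(\vt)-\lambda_1(0)\big)=
\max_{p\in\Sigma}\ \min_{C\in\cC}\lan W(\vt,C)\sqrt p,\sqrt p\ran .
\]
The function on the right is affine in $C$. It is concave in $p$, because $W$ has
non-negative entries and $\sqrt{p_up_v}$ is concave. By the minimax theorem \cite{Si58}
and matrix property ii), the right side equals $\min_C\|W(\vt,C)\|$. Maximizing over
$\vt$ gives \eqref{fb}.

We turn to \eqref{em}. Expanding the square and using $H(0)\psi=\lambda_1(0)\psi$, we
obtain the ground state representation (compare \cite{KiS87,KS17})
\begin{multline*}
\lan(H(\vt)-\lambda_1(0))\psi f,\psi f\ran\\
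=\frac12\sum_{e=(v,u)\in\cA_*}a_e\psi(u)\psi(v)
\big|f(v)-e^{i\lan\tau(e),\vt\ran}f(u)\big|^2 .
\end{multline*}
Put $\vt=t\omega$ and let $t\to0$. The trial function $f=e^{it\phi}$ gives
$\lan M\omega,\omega\ran\le\lan U(\omega,\phi)\psi,\psi\ran$ for every real $\phi$. On the
other hand, $\lambda_1(0)$ is simple, so a unit eigenvector for $\lambda_1(t\omega)$ can
be written as $\psi f$ with $f=1+tf_1+O(t^2)$. For this $f$ and $\phi=\Im f_1$,
\[
\big|f(v)-e^{it\lan\tau(e),\omega\ran}f(u)\big|^2\ge
t^2\big(\lan\tau(e),\omega\ran+\phi(u)-\phi(v)\big)^2+O(t^3).
\]
Consequently,
\[
\lan M\omega,\omega\ran=\min_\phi\lan U(\omega,\phi)\psi,\psi\ran .
\]
Every positive unit vector $\psi$ is the ground state for the potential
$Q=(A(0)\psi)/\psi$. Thus $\sup_Q\lan M\omega,\omega\ran$ is the supremum of
$\inf_\phi\lan U(\omega,\phi)\sqrt p,\sqrt p\ran$ over the relative interior of $\Sigma$.
This function of $p$ is concave, so its supremum over all of $\Sigma$ is the same. The
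form $\lan U(\omega,\phi)\sqrt p,\sqrt p\ran$ is continuous, concave in $p$ and convex in
$\phi$, and $\Sigma$ is compact. The minimax theorem now yields \eqref{em}.
\end{proof}

\section{The lattice and graphs of large girth}\label{S5}

\subsection{The $d$-dimensional lattice}

\begin{proof}[Proof of Theorem \ref{T3}.i]
Here $V_*=(\Z/L\Z)^d$, and all weights equal $a=1/(2d)$. The coordinate lines form
$dL^{d-1}$ essential cycles without common edges. Deleting the edges from $x_j=L-1$ to
$x_j=0$, $j=1,\dots,d$, leaves a balanced graph. Hence $4\cI=4adL^{d-1}=2L^{d-1}$.

For the upper bound we take $B=\emptyset$. By translation invariance it suffices to
construct a cutoff at the origin. Let $|x_j|\in\{0,\dots,R\}$ be the distance from $x_j$
to 0 in $\Z/L\Z$. Put
\[
b=2d^{1/R},\qquad\Phi(x)=\ln\Big(\frac1d\sum_{j=1}^db^{|x_j|}\Big),\qquad
\chi(x)=\Big(1-\frac{\Phi(x)}{R\ln2}\Big)_+ .
\]
Then $0\le\chi\le1$ and $\chi(0)=1$. If $|x_j|=R$ for some $j$, then
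$\Phi(x)\ge R\ln b-\ln d=R\ln2$. So $\chi$ is supported in the box $\max_j|x_j|\le R-1$.
This box omits a residue in every coordinate, and hence it induces a balanced subgraph.

Put $\pi_j=b^{|x_j|}/\sum_kb^{|x_k|}$. A step from $x$ in the direction $j$ changes
$|x_j|$ by $0$ or $\pm1$. The corresponding change of $\Phi$ is, in absolute value,
\[
0,\qquad\ln\big(1+(b-1)\pi_j\big),\qquad\text{or}\qquad
-\ln\big(1-(1-b^{-1})\pi_j\big).
\]
Each of these numbers is at most $(b-1)\pi_j$. For the last one we use
$-\ln(1-t)\le t/(1-t)$. There are two steps in each direction and $\sum_j\pi_j=1$, so
\[
\sum_{e=(x,u)\in\cA_*}a\,|\chi(x)-\chi(u)|\le\frac{2a(b-1)}{R\ln2}\le\frac{3a(b-1)}R .
\]
Thus \eqref{row} holds with the constant function $y=3a(b-1)/R$. Theorem \ref{T1} gives
$\gS(H)\le42a(b-1)L^d/R$, which is the upper bound in \eqref{lat}. If $R\ge\log_2d$, then
$b-1\le3$. Together with $L\le3R$, this gives the bound $189L^{d-1}/d$.

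For the lower bound take $Q(x)=\mu q(x_2,\dots,x_d)$, where $q$ takes $L^{d-1}$ different
values on a period. The variables separate, and $\sigma(H)=[-2a,2a]+\sigma(H')$, where
$H'$ acts in the last $d-1$ variables. The set $\sigma(H')$ has a point within distance 1
of every value of $\mu q$. For large $\mu$, therefore, $\sigma(H)$ contains $L^{d-1}$
disjoint intervals of length $4a=2/d$.
\end{proof}

\subsection{Regular graphs of large girth}

\begin{proof}[Proof of Theorem \ref{T3}.ii]
All weights equal $1/\vk$, and $\vk\ge2$. Put $B=\emptyset$, $R=[(g-1)/2]$ and
$\chi(x)=(1-\dist(v,x)/R)_+$, where $\dist$ is the graph distance. Consider the edges that
have an endpoint at distance at most $R-1$ from $v$. They form a tree, since otherwise
there would be a simple cycle of length at most $2R<g$. This tree contains the subgraph
induced on $\{\chi>0\}$, so $\chi$ is a cutoff. It also contains every edge along which
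$\chi$ changes, and each change is $1/R$. By matrix property vi), \eqref{adm} holds with
$y=2\sqrt{\vk-1}/(\vk R)$. Theorem \ref{T1} gives \eqref{gir}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}.iii]
We use two results from graph theory. By the theorem of Erd\H os and Sachs \cite{ES63},
there are arbitrarily large connected cubic graphs with $\nu$ vertices and girth at least
$\log_2\nu-1$. By a lemma of Erd\H os and P\'osa (see \cite[Lemma 2.3.1]{D}), every cubic
graph with $\nu$ vertices contains $k\ge c\nu/\log\nu$ vertex-disjoint simple cycles, where
$c>0$ is an absolute constant.

Let $\G_*$ be a graph given by the first result, with $\beta=\nu/2+1\ge d$ and without
loops or multiple edges. Choose a spanning tree and orient the remaining edges
$e_1,\dots,e_\beta$. Let $\mathbf u_1,\dots,\mathbf u_d$ be the standard basis of $\Z^d$.
Put $\tau=0$ on the tree and
\[
\tau(e_j)=\mathbf u_j\quad(j\le d),\qquad\tau(e_j)=2^j\mathbf u_1\quad(j>d).
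\]
Define $\G$ on $V_*\times\Z^d$ by joining $(v,m)$ to $(u,m+\tau(e))$ for each $e=(v,u)$.
This graph is connected, because the cycle indices generate $\Z^d$.

The index of a simple cycle is $\sum_j\epsilon_j\tau(e_j)$, where the coefficients
$\epsilon_j\in\{0,\pm1\}$ are not all zero. Such a sum cannot vanish. Hence $\G_B$ is
balanced only if it is a forest, and $4\cI=4\beta/3>2\nu/3$. The upper bound in
\eqref{cub} follows from \eqref{gir}.

For the lower bound, take vertex-disjoint simple cycles $C_1,\dots,C_k$ with
$k\ge c\nu/\log\nu$. Passing to shorter cycles, we may assume that they have no chords.
Put $Q=j\mu$ on $C_j$ and $Q=0$ elsewhere. Let $H_j(\vt)$ be the block of $H(\vt)$ on
$C_j$. By matrix property v), its bands cover $[j\mu-2/3,\,j\mu+2/3]$.

Since $\|A(\vt)\|\le1$, the spectrum of $H_j(\vt)$ is at distance at least $\mu-2$ from
that of the complementary block. For $\mu>2$, the positions of its eigenvalues in the
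ordered list for the two blocks do not depend on $\vt$. By matrix property iv), the band
functions of $H$ with these numbers differ from the band functions of $H_j$ by at most
$1/(\mu-2)$. Consequently, $\liminf_{\mu\to\infty}|\sigma(H)|\ge4k/3$.
\end{proof}

\section{Properties of matrices}\label{S6}

For i)--iii) see \cite{HJ85}.

i) \emph{If $X\le X'$ are self-adjoint, then the ordered eigenvalues of $X$ do not exceed
those of $X'$. If $S$ is invertible, then $X$ and $S^*XS$ have the same numbers of
negative, zero and positive eigenvalues (the law of inertia).}

ii) \emph{A real symmetric matrix $X$ with non-negative entries satisfies
$\|X\|=\max\lan Xf,f\ran$, where the maximum is over unit vectors $f\ge0$. If $X$ is
irreducible, then its largest eigenvalue is simple and has a positive eigenvector.}

iii) \emph{For any rectangular matrix $X$,}
\[
|\lan Xf,g\ran|^2\le\lan(X^*X)^{1/2}f,f\ran\,\lan(XX^*)^{1/2}g,g\ran .
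\]
This follows from the singular value decomposition.

iv) \emph{Let $X_1$ and $X_2$ be self-adjoint, with spectra at distance $\eta>0$. Then the
ordered eigenvalues of
$\left(\begin{smallmatrix}X_1&E\\E^*&X_2\end{smallmatrix}\right)$ differ from those of
$X_1\oplus X_2$ by at most $\|E\|^2/\eta$} \cite{LL05}.

v) \emph{On a simple cycle $c$ of length $m$ with constant weight $a$, the matrix
$A(\vt)$ has the eigenvalues}
\[
2a\cos\frac{\lan\tau(c),\vt\ran+2\pi l}m,\qquad l=1,\dots,m .
\]
\emph{If $\tau(c)\ne0$, they fill $[-2a,2a]$ as $\vt$ runs over $\T^d$.} Indeed, a
diagonal unitary transformation makes the matrix circulant.

vi) \emph{The adjacency matrix of a finite tree with degrees at most $\vk$, $\vk\ge2$, has
norm at most $2\sqrt{\vk-1}$.} To see this, choose a root, put $t=\sqrt{\vk-1}$, and sum
the inequalities $2f(x)f(u)\le tf(x)^2+t^{-1}f(u)^2$ over all vertices $x$ with parent
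$u$.

\end{document}
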